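\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\DeclareMathOperator{\id}{id}
\newcommand{\src}{\mathfrak{s}}
\newcommand{\tgt}{\mathfrak{t}}
\newcommand{\hs}{\mathbf{H}_\emptyset}
\newcommand{\dirhs}{\mathbf{DH}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\init}[1]{{#1}_{\mathbf i}}
\newcommand{\fin}[1]{{#1}_{\mathbf f}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Sequential composition of hybrid systems is a pushout}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Culbertson, Gustafson, Koditschek and Stiller that directed hybrid systems and semiconjugacies form a double category. Their sequential composition is defined by gluing graphs and overwriting the dynamics on the overlap. We show that it is a pushout of hybrid systems. The composition of squares, the associator, the unitors and the coherence laws then all come from one universal property. We take the final subsystem to have the same flow sets and guards as its image, a condition that the original proof uses implicitly. We also show that without this condition the theorem is false for every choice of units and composition.
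\end{abstract}

\maketitle

\section{Introduction}

Our goal is a short and complete proof that directed hybrid systems, composed in sequence, are the horizontal morphisms of a double category whose vertical morphisms are semiconjugacies. This is the main theorem of Culbertson, Gustafson, Koditschek and Stiller \cite[Theorem~5.9]{CGKS}.\footnote{Statement numbers, and all comments on \cite{CGKS}, refer to the preprint of November 2019.}

\subsection{Motivation}
A common way to build a robot behavior is to run one controller until it delivers the state to the domain of a second \cite{BRK}. In \cite{CGKS} such a behavior is modeled by a hybrid system with an initial and a final subsystem, in which every state reaches the final subsystem along chains in the sense of Conley \cite{Conley}. Models are compared by a variant of Lerman's semiconjugacies \cite{Lerman}. The theorem says that comparisons of the parts of a sequential behavior assemble coherently into a comparison of the whole.

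The proof in \cite{CGKS}, the only one we know, takes a pushout of graphs and then specifies the active sets, flow sets, guards, resets and initial map by five piecewise formulas that give priority to the second system. Squares are composed by analogy, and associativity is argued from the order of priority. A full verification along these lines must follow the cases through functoriality, naturality and coherence. Those checks are not written out there.

\subsection{Contributions}
We observe that the composite is a pushout of hybrid systems, and not only of their graphs. No priority rule is needed. Flow sets, guards and resets are given by the single formula \eqref{eq:glue}, and nothing else has to be constructed by hand, since every map in the double category structure is induced by a universal property. The one dynamical step is to splice two chains at a reset. No result of \cite{CGKS} is used.

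The wording of \cite[Definition~5.4]{CGKS} needs care at two points. First, it asks that the components of the final embedding be diffeomorphisms, without saying that they carry flow sets and guards \emph{onto} flow sets and guards. We require this. It excludes no system for which the original argument can work, because the left unitor of \cite{CGKS} does not exist otherwise (Remark~\ref{rem:reading}). Indeed, the theorem is false under the weaker, literal reading, however composition is defined (Proposition~\ref{prop:loose}). Second, the word ``sink'' is not defined there, and we take it to mean a subgraph that contains every edge starting in it (see Remark~\ref{rem:sink}). As in \cite{CGKS}, we do not assume finiteness, compactness, determinism, nonblocking, or continuity of resets.

The categorical part of the argument is classical. Composition of spans by a universal property goes back to B\'enabou \cite{Benabou}, and the double category of cospans in a category with pushouts is well known \cite{GP,Niefield}; see also \cite[Lemma~2.1]{BC}. Restricting the two legs to suitable classes of morphisms is the idea behind Barwick's adequate triples \cite{Barwick}, which Libkind and Myers apply to double categories of systems \cite{LM}. For discrete systems, sequential composition is treated as cospan composition by Katis, Sabadini and Walters; see \cite{ASW}. The authors of \cite{CGKS} themselves remark that directed systems are cospans, and our uniform treatment of flow sets and guards follows their Remark~2.3. What we add is the pushout property of their composite, the resulting proof, and the counterexample.

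\subsection{Reader's Guide}
Section~\ref{sec:hs} and the first two parts of Section~\ref{sec:seq} recall definitions. The proof consists of Lemma~\ref{lem:pushout}, which builds the pushout, Proposition~\ref{prop:directed}, which shows that it is directed, and the formal argument for Theorem~\ref{thm:main}. Section~\ref{sec:sharp} justifies our reading of the definition and is not used in the proof.

\section{Hybrid systems and their morphisms}\label{sec:hs}

This section recalls the category $\hs$ of \cite[Section~2]{CGKS}, in notation that treats vertices and edges alike.

\subsection{Graphs and smooth sets}
A {\bf graph} consists of sets $V$ and $E$ with maps $\src,\tgt\colon V\sqcup E\to V$ that fix $V$ pointwise. We call the elements of $V\sqcup E$ {\bf cells}. A {\bf graph morphism} is a function on cells that commutes with $\src$ and $\tgt$. It sends vertices to vertices, and it may send an edge to a vertex. A {\bf subgraph} is a set $\Gamma$ of cells closed under $\src$ and $\tgt$. It is a {\bf sink} if it contains every cell whose source lies in $\Gamma$.

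A {\bf smooth set} is an arbitrary subset $I$ of a smooth manifold $M$, considered together with $M$. A {\bf smooth map} $(I,M)\to(I',M')$ is the germ along $I$ of a smooth map from an open neighborhood of $I$ to $M'$ that carries $I$ into $I'$. It is an {\bf embedding} if some representative is a smooth embedding. Embeddings are closed under composition. Isomorphisms of smooth sets are called {\bf diffeomorphisms}. They are embeddings, since mutually inverse germs have mutually inverse representatives on suitable neighborhoods.

\subsection{Systems and semiconjugacies}

\begin{defn}
A {\bf hybrid system} $H$ consists of a graph $G(H)$ together with
\begin{enumerate}
\item for each vertex, or {\bf mode}, $v$, a smooth set $(I_v,M_v)$, a vector field $X_v$ on $M_v$, and a {\bf flow set} $F_v\subset I_v$;
\item for each edge $e$, a {\bf guard} $Z_e\subset I_{\src(e)}$ and a function $r_e\colon Z_e\to I_{\tgt(e)}$, the {\bf reset}.
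\end{enumerate}
Any of these sets may be empty. The {\bf states} of $H$ are the points of the topological space $I(H)=\bigsqcup_v I_v$.
\end{defn}

For a vertex $v$ we put $Z_v=F_v$ and let $r_v\colon F_v\to I_v$ be the inclusion. Thus every cell $c$ carries a function $r_c\colon Z_c\to I_{\tgt(c)}$. For a subgraph $\Gamma$, the system $H|_\Gamma$ consists of the cells of $\Gamma$ with their data unchanged.

\begin{defn}
A {\bf map} $\alpha\colon H\to K$ is a graph morphism together with smooth maps $\alpha_v\colon I_v\to I_{\alpha(v)}$ for all modes $v$. We write $\alpha$ also for the induced function on states. The map {\bf preserves} a cell $c$ if
\[
\alpha(Z_c)\subset Z_{\alpha(c)},\qquad \alpha\circ r_c=r_{\alpha(c)}\circ\alpha\ \text{ on } Z_c,
\]
and, when $c$ is a vertex, $D\alpha_c\circ X_c=X_{\alpha(c)}\circ\alpha_c$ on a neighborhood of $F_c$. A {\bf semiconjugacy} is a map that preserves every cell. It is an {\bf embedding} if it is injective on cells and each $\alpha_v$ is an embedding.
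\end{defn}

Hybrid systems and semiconjugacies form the category $\hs$. Embeddings are closed under composition and include all isomorphisms.

\section{Pushouts in \texorpdfstring{$\hs$}{H}}

We need one categorical property of $\hs$: a system can be glued to another along the part of it that lies over a subgraph.

\begin{lemma}\label{lem:pushout}
Let $\Gamma$ be a subgraph of $G(H)$, and let $f\colon H|_\Gamma\to L$ be an embedding. There is a pushout in $\hs$
\[
\begin{tikzcd}
H|_\Gamma \arrow[r,"f"] \arrow[d,hook] & L \arrow[d,hook,"j"]\\
H \arrow[r,"q"'] & P
\end{tikzcd}
\]
in which $q$ is an embedding and $j$ is the inclusion of $L=P|_{G(L)}$.
\end{lemma}

\begin{proof}
Call the cells of $H$ outside $\Gamma$ {\bf new}. We form $P$ by adjoining them to $L$, each new vertex with its smooth set and vector field. Let $q$ be $f$ over $\Gamma$, and the identity on the new cells and their smooth sets. A new cell $c$ has source $q(\src(c))$ and target $q(\tgt(c))$ in $P$, and we set
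\begin{equation}\label{eq:glue}
Z^P_c=q(Z_c),\qquad r^P_c\circ q=q\circ r_c\ \text{ on } Z_c.
\end{equation}
This defines $r_c^P$ because $q$ is injective on states. The map $q$ preserves the new cells by construction, and the cells of $\Gamma$ because $f$ does. It is an embedding because $f$ is.

Let $a\colon H\to Y$ and $b\colon L\to Y$ be semiconjugacies with $a|_\Gamma=bf$. There is exactly one map $h\colon P\to Y$ with $hq=a$ and $hj=b$, namely $a$ on the new cells and their smooth sets, and $b$ on $L$. It commutes with sources, since $hq(\src(c))=\src(a(c))$ for new $c$, and likewise with targets. It preserves the cells of $L$ and the new vertices because $b$ and $a$ do. For a new edge $e$ we have $h(Z_e^P)=a(Z_e)\subset Z_{h(e)}$, and on $Z_e$
\[
h\circ r_e^P\circ q=a\circ r_e=r_{a(e)}\circ a=r_{h(e)}\circ h\circ q .
\]
Hence $h$ preserves $e$ as well.
\end{proof}

\section{Sequential composition}\label{sec:seq}

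We now recall chains and directed systems, compose directed systems by Lemma~\ref{lem:pushout}, and deduce the theorem.

\subsection{Chains}
A {\bf metric hybrid system} is a hybrid system $H$ with an extended metric $d$ that induces the topology of $I(H)$. Semiconjugacies are not required to respect metrics. Only chains with an end point are needed.\footnote{The indices in clause (ii) of \cite[Definition~5.2]{CGKS} are misaligned. We place one jump between each two consecutive arcs, as is done in \cite{KGK}.}

\begin{defn}
Let $\varepsilon,T>0$. An {\bf $(\varepsilon,T)$-chain} consists of times $0=\tau_0\le\dots\le\tau_N<\infty$ with $N\ge1$, smooth arcs $\varphi_k\colon[\tau_k,\tau_{k+1}]\to I_{v_k}$ for $0\le k<N$, and cells $c_k$ from $v_{k-1}$ to $v_k$ for $1\le k<N$, such that
\begin{enumerate}
\item[(C1)] on $[\tau_k,\tau_{k+1})$, the arc $\varphi_k$ is an integral curve of $X_{v_k}$ lying in $F_{v_k}$;
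\item[(C2)] $\varphi_{k-1}(\tau_k)\in Z_{c_k}$ and $d\bigl(r_{c_k}(\varphi_{k-1}(\tau_k)),\varphi_k(\tau_k)\bigr)\le\varepsilon$ for $1\le k<N$;
\item[(C3)] in the list formed by $\tau_0$ and those $\tau_k$ for which $c_k$ is a vertex, consecutive terms differ by at least $T$.
\end{enumerate}
The chain runs from $\varphi_0(0)$ to $\varphi_{N-1}(\tau_N)$.
\end{defn}

\subsection{Directed systems}

\begin{defn}\label{def:directed}
A {\bf directed system} $H\colon A\leadsto B$ is a diagram $A\xrightarrow{i}H\xleftarrow{o}B$ of metric hybrid systems and semiconjugacies such that
\begin{enumerate}
\item[(D1)] $i$ is an embedding;
\item[(D2)] $o$ is an isomorphism onto $H|_\Gamma$ for a sink $\Gamma$, called the {\bf final subgraph};
\item[(D3)] for all $\varepsilon,T>0$, there is an $(\varepsilon,T)$-chain from each state of $H$ to some state of $H|_\Gamma$.
\end{enumerate}
A {\bf square} from $H\colon A\leadsto B$ to $K\colon A'\leadsto B'$, with {\bf sides} $\init\alpha$ and $\fin\alpha$, is a commutative diagram of semiconjugacies
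\[
\begin{tikzcd}
A \arrow[r,"i"] \arrow[d,"\init\alpha"'] & H \arrow[d,"\alpha"] & B \arrow[l,"o"'] \arrow[d,"\fin\alpha"]\\
A' \arrow[r,"i"'] & K & B'. \arrow[l,"o"]
\end{tikzcd}
\]
\end{defn}

\begin{remark}\label{rem:reading}
Condition (D2) says that $o$ is an embedding onto a sink, that each $o_v$ is a diffeomorphism, and that
\begin{equation}\label{eq:onto}
o(Z_c)=Z_{o(c)}\quad\text{for every cell $c$ of $B$}.
\end{equation}
Indeed, \eqref{eq:onto} is exactly what is needed for the inverse map to preserve every cell. This equality is not spelled out in \cite[Definition~5.4]{CGKS}, but the proof there depends on it. In that proof, following $H$ by the unit of $B$ replaces each $Z_{o(c)}$ by $Z_c$. The left unitor restricts to the identity of $B$, so it equals $o$ on these cells, and it can be invertible only if \eqref{eq:onto} holds.
\end{remark}

\subsection{The double category}
Let $A\xrightarrow{i}H\xleftarrow{o}B$ and $B\xrightarrow{i'}H'\xleftarrow{o'}C$ be directed systems with final subgraphs $\Gamma$ and $\Gamma'$. Lemma~\ref{lem:pushout}, applied to $f=i'o^{-1}\colon H|_\Gamma\to H'$, gives a pushout $P$ of $o$ and $i'$. We give $I(P)$ the metric of $H'$ on $I(H')$, the metric of $H$ on the new modes, and infinite distance between these two open sets. The {\bf sequential composite} $H'\odot H$ is the diagram
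\[
A\xrightarrow{\ qi\ }P\xleftarrow{\ jo'\ }C .
\]
This is the composite of \cite{CGKS}: the overlap carries the data of $H'$, and resets entering the overlap are followed by $i'o^{-1}$.\footnote{The formulas there have a further case, for edges of $B$ that $i'$ does not send to edges. It never occurs, because $i'$ is injective on cells.}

\begin{prop}\label{prop:directed}
The sequential composite $H'\odot H$ is a directed system $A\leadsto C$.
\end{prop}

\begin{proof}
The map $qi$ is a composite of embeddings, and $jo'$ is an isomorphism onto $H'|_{\Gamma'}=P|_{\Gamma'}$. Since $\Gamma$ is a sink, every new cell has a new source, so $\Gamma'$ is still a sink in $G(P)$.

For (D3), fix $\varepsilon,T>0$. Chains in $H'$ are chains in $P$, so we need only consider a state $x$ in a new mode. Take a chain in $H$ from $x$ to $H|_\Gamma$, and let $v_k$ be its first mode in $\Gamma$. The arcs $\varphi_0,\dots,\varphi_{k-1}$ and the jumps between them involve only new cells, and so form a chain in $P$. The cell $c_k$ is a new edge, and
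\[
y=r^P_{c_k}\bigl(\varphi_{k-1}(\tau_k)\bigr)
\]
is a state of $H'$. Jump along $c_k$ exactly to $y$, and continue with a chain in $H'$ from $y$ to $H'|_{\Gamma'}$, delayed by $\tau_k$. Conditions (C1) and (C2) hold by construction. So does (C3): the edge $c_k$ adds no term to the list, the earlier terms are at most $\tau_k$, and the later ones are at least $\tau_k+T$.
\end{proof}

As in \cite{CGKS}, double categories are weak in the horizontal direction \cite[Section~7.1]{GP}.

\begin{defn}
A {\bf double category} consists of categories $\mathbf C_0,\mathbf C_1$ and functors
\[
\mathsf S,\mathsf T\colon\mathbf C_1\to\mathbf C_0,\qquad U\colon\mathbf C_0\to\mathbf C_1,\qquad \odot\colon\mathbf C_1\times_{\mathbf C_0}\mathbf C_1\to\mathbf C_1
\]
that satisfy $\mathsf SU=\mathsf TU=\id$, $\mathsf S(H'\odot H)=\mathsf SH$ and $\mathsf T(H'\odot H)=\mathsf TH'$ on objects and morphisms, together with natural isomorphisms
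\[
(H''\odot H')\odot H\cong H''\odot(H'\odot H),\qquad U(\mathsf TH)\odot H\cong H\cong H\odot U(\mathsf SH).
\]
These are the {\bf associator} and the {\bf unitors}. They must be sent to identities by $\mathsf S$ and $\mathsf T$, and must satisfy the pentagon and triangle axioms.
\end{defn}

Let $\dirhs_0$ be the category of metric hybrid systems and semiconjugacies, and let $\dirhs_1$ be the category of directed systems and squares. The functors $\mathsf S$ and $\mathsf T$ send $H\colon A\leadsto B$ to $A$ and $B$, and send a square to its two sides.

\begin{thm}[{\cite[Theorem~5.9]{CGKS}}]\label{thm:main}
Metric hybrid systems, semiconjugacies, directed systems and squares form a double category $\dirhs$ under sequential composition.
\end{thm}

\begin{proof}
Let $U(A)$ be $A\xrightarrow{\id}A\xleftarrow{\id}A$, and let $U(\alpha)$ have all three components equal to $\alpha$. Chains with one arc of duration zero show that $U(A)$ is directed.

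Squares $\alpha\colon H\to K$ and $\alpha'\colon H'\to K'$ with $\fin\alpha=\init\alpha'$ induce a unique semiconjugacy $\alpha'\odot\alpha$ of pushouts such that
\[
(\alpha'\odot\alpha)\,q=q\,\alpha,\qquad(\alpha'\odot\alpha)\,j=j\,\alpha'.
\]
By these equations it is a square with sides $\init\alpha$ and $\fin\alpha'$. By uniqueness, $\odot$ is a functor.

Now regard a string of $n\ge0$ composable directed systems as a zigzag
\[
A_0\to H_1\leftarrow A_1\to\cdots\leftarrow A_{n-1}\to H_n\leftarrow A_n
\]
in $\hs$. Every composite of the string, with any bracketing and any units inserted, is a colimit of this zigzag, and its two legs are the cocone maps from $A_0$ and $A_n$. This is clear for $U(A_0)$ and for $H_1$. It passes from $Q$ and $Q'$ to $Q'\odot Q$, because a morphism out of that pushout is a pair of cocones on consecutive zigzags that agree at the common end, that is, a cocone on the whole zigzag. By the same induction, the corresponding composite of a string of squares is the induced morphism of colimits.

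Any two composites of one string are therefore joined by a unique morphism compatible with their cocones, which we call canonical. It is an invertible square with identity sides. It is natural in the string, since both routes around a naturality square are induced by the same morphism of zigzags. We take the associator and the unitors to be canonical. Identities are canonical, and composing canonical morphisms, vertically or by $\odot$, preserves compatibility with the cocones. The two sides of the pentagon axiom are thus canonical morphisms between the same two composites, and so they are equal. The same holds for the triangle axiom.
\end{proof}

\subsection{The condition on the final subsystem}\label{sec:sharp}
Call a diagram $A\xrightarrow{i}H\xleftarrow{o}B$ a {\bf loose system} if it satisfies Definition~\ref{def:directed} without \eqref{eq:onto}. Thus $o$ is only required to be an embedding onto a sink whose components are diffeomorphisms. Replacing $B$ by $H|_\Gamma$ makes any loose system directed without changing $H$ or $i$. With $B$ left as it is, however, loose systems cannot be composed.

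\begin{prop}\label{prop:loose}
If $\dirhs_1$ is enlarged to the category of all loose systems and squares, then no functors $U$ and $\odot$ make $(\dirhs_0,\dirhs_1,\mathsf S,\mathsf T)$ a double category.
\end{prop}

\begin{proof}
Let $B$ have no edges and one mode, with $I=M=\R$, $X=0$ and $F=\emptyset$. For $\lambda\in\{1,2\}$, define $B_\lambda$ in the same way with $X=\lambda\,d/dx$ and $F=\R$. The identity of $\R$ is a semiconjugacy $B\to B_\lambda$. In a loose system with target $B$ or $B_\lambda$, we use $o$ as a coordinate on the final mode. In these coordinates, a square whose side $\fin\alpha$ is the identity of $\R$ acts as the identity between the final modes.

Suppose that $U$ and $\odot$ exist. The final mode of $U(B_\lambda)$ has vector field $\lambda\,d/dx$, because $o$ is a semiconjugacy. Since there are squares $U(B)\to U(B_\lambda)$ for both values of $\lambda$, the final mode of $U(B)$ has empty flow set. Replacing this mode by the mode of $B_\lambda$ destroys no chain. It therefore gives a loose system $W_\lambda\colon B\leadsto B$ and a square $U(B)\to W_\lambda$ with identity sides. Using the unitors, we obtain squares with identity sides
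\[
W_1\cong U(B)\odot W_1\longrightarrow W_2\odot W_1\longleftarrow W_2\odot U(B)\cong W_2 .
\]
The vector field on the final mode of $W_2\odot W_1$ then equals both $d/dx$ and $2\,d/dx$, a contradiction.
\end{proof}

\begin{remark}
It is not enough to impose \eqref{eq:onto} on flow sets alone. Give $B$ and $B_\lambda$ empty flow sets and one loop with reset $x\mapsto\lambda x$, whose guard is $\{0\}$ in $B$ and $\R$ in $B_\lambda$. The same argument shows that the final loop of $U(B)$ has guard $\{0\}$, and then that the final reset of $W_2\odot W_1$ is both $x\mapsto x$ and $x\mapsto 2x$.
\end{remark}

\begin{remark}\label{rem:sink}
One might ask of a sink only that every edge starting in it also end in it. The graph pushout of \cite{CGKS} does not preserve this weaker property. Let $B$ have two one-point modes $u,w$ and no edges. Form $H\colon B\leadsto B$ by adding an edge $w\to u$, and $H'\colon B\leadsto B|_{\{w\}}$ by adding an edge $u\to w$, both with nonempty guard. In the composite, an edge leads from the final subgraph $\{w\}$ to $u$.

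Our proof nevertheless covers such systems. It uses the sink condition on $H$ and $H'$ only to verify the sink condition on $H'\odot H$. Hence Theorem~\ref{thm:main} also holds when (D2) allows an arbitrary subgraph $\Gamma$.
\end{remark}

\section{Further Directions}
We have not treated the separate results of \cite{CGKS} on products and on template-anchor pairs. The latter compose by fiber products, and \cite{CGKS} asks how they interact with sequential composition. By Lemma~\ref{lem:pushout}, both operations are given by universal properties in $\hs$. A natural next step is to determine when these pushouts commute with fiber products along subdivisions.

\end{document}
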